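# A short proof that the retraction onto the soul is smooth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a distance non-increasing retraction of a complete nonnegatively curved manifold onto its soul is a $C^\infty$ Riemannian submersion. The proof consists of three short lemmas and a continuity argument. It uses neither the convex exhaustion nor the transversal Jacobi equation. It does not assume Perelman's rigidity theorem, which is obtained along the way.

## 1. Introduction

Throughout, "smooth" means $C^\infty$, submanifolds are embedded, and $\pi:\nu S\to S$ is the normal bundle of $S$.

**Theorem.** *Let $M$ be a complete connected smooth Riemannian manifold with nonnegative sectional curvature. Let $S\subset M$ be a compact smooth submanifold without boundary, and let $P:M\to S$ be a distance non-increasing retraction. Then $P$ is a smooth Riemannian submersion. For every $q\in S$, the fibre $P^{-1}(q)$ equals $\exp_q(\nu_qS)$ and is a smooth submanifold of dimension $\dim M-\dim S$.*

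When $M$ is noncompact and $S$ is a soul, this is Theorem 1 of Cao and Shaw [CS].

### Previous results

Souls were constructed by Cheeger and Gromoll [CG], and distance non-increasing retractions onto them by Sharafutdinov [Sh]. Perelman [P] proved that $P\circ\exp=\pi$ on $\nu S$, that parallel normal fields along geodesics of $S$ exponentiate to totally geodesic flat strips, and that $P$ is a $C^1$ Riemannian submersion. Berestovskii and Guijarro [BG] obtained $C^{1,1}$ regularity, and Guijarro [G] obtained $C^2$.

Cao and Shaw [CS] approached smoothness through rulings of the fibres that come from the convex exhaustion. Wilking [W, Introduction] pointed out a problem in their Proposition 6: these rulings are not known to be smooth. He gave an independent proof [W, Corollary 4], which is the simplest complete proof I know of. More recently, Lytchak and Wilking [LW] proved smoothness of Riemannian submersions whose total space is compact and nonnegatively curved.

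Wilking finds a smooth immersed submanifold $L$ through each point, its dual leaf. He shows that $P|_L$ is smooth and that $P$ is constant along geodesics normal to $L$. His proof uses:

1. Perelman's theorem and the $C^{1,1}$ regularity of $P$.
2. The transversal Jacobi equation and the resulting splitting theorem for Jacobi fields along complete geodesics [W, Theorem 9 and Corollary 10].
3. An analysis of dual leaves, which with item 2 shows that the normal spaces of $L$ are parallel along horizontal geodesics. In terms of the second fundamental form, $\mathrm{II}(X,\cdot)=0$ for horizontal $X$.
4. Guijarro's extension of Perelman's argument to such parallel normal vectors [G, Theorem 3.1].

### What is new

The contribution is a proof that needs none of items 1–4. The main observation is that the weaker condition
$$\mathrm{II}(X,X)=0$$
suffices. This condition is automatic, because $L$ contains the horizontal geodesics through its points.

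Let $\mathrm{pr}$ be the projection of a thin tube onto $L$. The condition above and the ordinary Riccati equation imply that $P\circ\mathrm{pr}$ does not shorten covectors under pullback. On the other hand, $P$ does not increase distances. A first-derivative test then forces $P=P\circ\mathrm{pr}$, so $P$ is smooth.

Besides basic calculus on manifolds and properties of the exponential map, we use only the Riccati equation, Gronwall's inequality, and the fact that orbits of closed subgroups of $O(k)$ are compact smooth submanifolds.

Several ideas are borrowed. Sweeping out $M$ by constant rank images of holonomy orbits is Wilking's plan. Maximizing the displacement of $P$ along normal geodesics, and touching fibres by balls, go back to Perelman. Identity (1) below is the codimension one case of a formula of Sperança [Sp, Proposition 4.2]; see also Verdiani and Ziller [VZ]. No result of the cited papers is assumed.

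### Conventions

The manifold $S=P(M)$ is connected. Since $P$ does not increase lengths, the intrinsic distance of $S$ is the restriction of the distance $d$ of $M$. In particular, $S$ is totally geodesic. We assume $0<\dim S<\dim M$, since otherwise $P$ is constant or the identity.

## 2. A convexity lemma

A submanifold $L\subset M$ *has a tube of radius $\rho$* if $\exp$ maps its normal vectors of length less than $\rho$ diffeomorphically onto an open set. On this tube put
$$\mathrm{pr}(\exp_xw)=x,\qquad r(\exp_xw)=|w|.$$
The curvature hypothesis is used only in the following lemma.

**Lemma 1.** *Let $\varphi$ be a smooth function on the tube with $\varphi=\varphi\circ\mathrm{pr}$. Let $\gamma:[0,\ell)\to M$, with $\ell\le\rho$, be a unit speed geodesic leaving $L$ orthogonally, and put $\xi=\nabla\varphi\circ\gamma$. Suppose that the geodesic of $M$ with initial velocity $\xi(0)$ stays in $L$ for a short time. Then $|\xi|$ is nondecreasing. If $|\xi|$ is constant, then $\xi$ is a parallel Jacobi field.*

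*Proof.* For positive times, the symmetric operator $A=\operatorname{Hess}r$ along $\gamma$ satisfies the Riccati equation
$$A'+A^2+\mathcal R=0,\qquad \mathcal R=R(\cdot,\gamma')\gamma'\ge0.$$
Taking the gradient of the identity $\langle\nabla\varphi,\nabla r\rangle=0$ gives $\xi'=-A\xi$. Hence $\xi''=2A^2\xi+\mathcal R\xi$, and
$$\tfrac12\big(|\xi|^2\big)''=3|\xi'|^2+\langle\mathcal R\xi,\xi\rangle\ \ge\ 0.\tag{1}$$
Along $L$, the field $\nabla\varphi$ is tangent to $L$. So at time $0$, by symmetry of $\operatorname{Hess}\varphi$ and the hypothesis on $\xi(0)$,
$$\tfrac12\big(|\xi|^2\big)'=\langle\nabla_\xi\nabla\varphi,\gamma'\rangle=\langle\mathrm{II}(\xi,\xi),\gamma'\rangle=0.$$
Thus $|\xi|$ is nondecreasing.

If $|\xi|$ is constant, (1) gives $\xi'=0$ and $\langle\mathcal R\xi,\xi\rangle=0$. Since $\mathcal R$ is symmetric and nonnegative, $\mathcal R\xi=0$. ∎

## 3. Holonomy orbits

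A *transport* is a parallel translation in $\nu S$ along a broken geodesic of $S$. Fix a unit vector $v_0\in\nu_pS$. Let $H\subset O(\nu_pS)$ be the group of transports along loops at $p$, and let $G$ be its closure. For $q\in S$ put
$$N_q=\tau(Gv_0),$$
where $\tau$ is a transport from $p$ to $q$. This does not depend on $\tau$, since two choices differ by an element of $H$. Let $N=\bigcup_qN_q$.

Each $N_q$ is a compact smooth submanifold of $\nu_qS$. Over a small ball $B\subset S$ about $q$, radial transport trivializes $\nu S$ smoothly and identifies $N|_B$ with $B\times N_q$. So $N$ is a compact smooth manifold, $\pi:N\to S$ is a smooth bundle, and transports restrict to diffeomorphisms between its fibres. Since $H$ is dense in $G$, the transports of any one vector of $N$ are dense in $N$.

For $v\in N$ and a unit vector $u\in T_{\pi v}S$, let $v_u(t)\in N$ be the parallel translate of $v$ along the geodesic $t\mapsto\exp(tu)$.

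**Definition.** A smooth map $f:N\to M$ is *horizontal* if $P\circ f=\pi$ and every curve $f\circ v_u$ has unit speed.

In that case $P$ maps $f\circ v_u$ to a unit speed geodesic. So $f\circ v_u$ is locally minimizing, and hence is a geodesic of $M$.

**Lemma 2.** *A horizontal map $f$ has constant rank.*

*Proof.* Since $\pi=P\circ f$ and $P$ is Lipschitz, $\ker df$ is tangent to the fibres of $N$. We show that transports preserve this kernel.

Let $\sigma$ be a unit speed geodesic of $S$. Take any smooth curve $a\mapsto v(a,0)$ in $N_{\sigma(0)}$, and let $v(a,t)$ be its parallel translate along $\sigma$. Put
$$c(a,t)=f(v(a,t)),\qquad X=\partial_tc,\qquad Y=\partial_ac.$$
Choose $\eta>0$ smaller than the injectivity radius of $S$ and smaller than that of $M$ at every point of $f(N)$.

Fix $(a,t)$, and let $d_\pm$ be the distance from $c(a,t\pm\eta)$. These two functions are smooth near $c(a,t)$. At that point they have value $\eta$ and gradient $\mp X$. By compactness, their Hessians there are bounded by a constant $C$ independent of $(a,t)$. Applying $P$ gives, for every $b$,
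$$d_\pm(c(b,t))\ \ge\ d\big(\sigma(t),\sigma(t\pm\eta)\big)=\eta.$$
So the left side has a minimum at $b=a$. The first and second derivative tests give
$$\langle X,Y\rangle=0,\qquad \operatorname{Hess}d_\pm(Y,Y)\mp\langle X,\nabla_aY\rangle\ge0.$$
The first identity holds for all $(a,t)$, so we may differentiate it in $a$. We obtain
$$\Big|\tfrac12\partial_t|Y|^2\Big|=|\langle\nabla_aX,Y\rangle|=|\langle X,\nabla_aY\rangle|\le C|Y|^2.$$
By Gronwall's inequality, $Y(a,\cdot)$ vanishes everywhere or nowhere. Thus transports preserve $\ker df$, and hence the rank of $f$.

The set where the rank is maximal is open and nonempty, so it contains a transport of every vector of $N$. The rank is therefore maximal everywhere. ∎

## 4. The maximum principle

Given a horizontal map $f$ and $v\in N$, let $W_v\subset T_{f(v)}M$ be the orthogonal complement of the image of $df_v$. By Lemma 2, these spaces form a vector bundle over $N$.

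**Lemma 3.** *If $f$ is horizontal, then $P$ is a smooth Riemannian submersion on a neighbourhood of $f(N)$. Moreover, there is $\delta>0$ with the following property. For every $v\in N$ and every unit $w\in W_v$, along the geodesic $s\mapsto\exp(sw)$, $0\le s<\delta$:*

*(a) $P$ is constant, equal to $\pi v$;*

*(b) for each unit $u\in T_{\pi v}S$, the vector $(f\circ v_u)'(0)$ extends to a parallel Jacobi field.*

*Proof.* By the constant rank theorem and compactness, there are $\delta>0$ and a finite cover of $N$ by open sets $O$ with the following property: $f$ maps each $O$ submersively onto a submanifold $L$ that has a tube of radius $2\delta$. Take $\delta$ smaller than the injectivity radius of $S$.

Since $P\circ f=\pi$ is smooth, so is $P|_L$. On each tube we therefore have a smooth map
$$Q=P\circ\mathrm{pr}.$$
We will show that $P=Q$ wherever $r\le\delta$.

**Step 1: $Q$ does not shorten gradients.** Let $v\in O$ and $x=f(v)$. Let $h$ be a smooth function near $\pi v$ in $S$ whose gradient at $\pi v$ is a unit vector $u$. Put $\varphi=h\circ Q$, which is defined on the tube over a neighbourhood of $x$ in $L$.

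The unit speed geodesic $c=f\circ v_u$ stays in $L$ for a short time, and $(\varphi\circ c)'(0)=1$. The vector $\nabla\varphi(x)$ is tangent to $L$, and it has length at most $1$ because $P$ does not increase distances. Hence $\nabla\varphi(x)=c'(0)$. Lemma 1 applies and gives
$$|\nabla\varphi|\ge1\quad\text{on }\mathrm{pr}^{-1}(x).\tag{2}$$

**Step 2: $P=Q$.** Fix $\varepsilon>0$. Consider the continuous function
$$d\big(P(\exp w),\pi v\big)-\varepsilon|w|$$
on the compact set of pairs $(v,w)$ with $v\in N$, $w\in W_v$ and $|w|\le\delta$. Suppose that its maximum $m$ is positive and is attained at $(v,w)$. Choose a set $O$ containing $v$, work in the corresponding tube, and put $z=\exp w$. Then
$$0<d(Pz,\pi v)\le|w|\le\delta.$$
So $r$ is smooth near $z$, and $h=d(Pz,\cdot)$ is smooth near $\pi v$ in $S$, with unit gradient. Put
$$\varphi=h\circ Q,\qquad \psi=\varphi-\varepsilon r,\qquad Z=\nabla\psi(z).$$
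Note that $\psi(z)=m$. Since $\nabla\varphi\perp\nabla r$, inequality (2) gives
$$|Z|^2\ge1+\varepsilon^2,\qquad\langle Z,\nabla r\rangle=-\varepsilon.\tag{3}$$

For $y$ near $z$ with $r(y)\le\delta$, the triangle inequality and the definition of $m$ give
$$\psi(y)\ \le\ d(Pz,Py)+\big[d(Py,Qy)-\varepsilon r(y)\big]\ \le\ d(z,y)+\psi(z).$$
By (3), $r$ decreases in the direction $Z$. So we may take $y=\exp_z(tZ)$ for small $t>0$, even if $r(z)=\delta$. Differentiating at $t=0$ yields $|Z|^2\le|Z|$, which contradicts (3).

Thus $m\le0$. Letting $\varepsilon\to0$ shows that $P=Q$ on $\{r\le\delta\}$ in each tube. This proves (a) and the smoothness of $P$ near $f(N)$.

**Step 3: equality in (2).** Return to the notation of Step 1, and let $y\in\mathrm{pr}^{-1}(x)$ with $r(y)<\delta$. Now $\varphi=h\circ P$ near $y$, so $\nabla\varphi(y)=(dP_y)^*u$. This vector has length at most $1$ because $P$ does not increase distances. By (2), its length is exactly $1$.

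Since $u$ was an arbitrary unit vector, $(dP_y)^*$ is an isometric embedding. That is, $P$ is a Riemannian submersion at $y$. The equality case of Lemma 1 gives (b). ∎

## 5. Proof of the theorem

Fix $N$ as in Section 3. For $s\ge0$ define the smooth map
$$f_s:N\to M,\qquad f_s(v)=\gamma_v(s)=\exp(sv).$$
We claim that every $f_s$ is horizontal.

For $v\in N$ and a unit vector $u\in T_{\pi v}S$, put
$$J_{v,u}(s)=(f_s\circ v_u)'(0).$$
This is a Jacobi field along $\gamma_v$. It satisfies $J_{v,u}(0)=u$ and $J_{v,u}'(0)=0$, because $v_u$ is parallel.

Let $I$ be the set of $s\ge0$ such that, for all $v$ and $u$,
$$P\circ\gamma_v\equiv\pi v\quad\text{and}\quad J_{v,u}'\equiv0\qquad\text{on }[0,s].$$
By continuity, $I$ is a closed interval containing $0$.

Let $s\in I$. Then $P\circ f_s=\pi$, and $|J_{v,u}(s)|=1$ for all $v$ and $u$. So $f_s$ is horizontal. Apply Lemma 3 to $f_s$ with $w=\gamma_v'(s)$, which lies in $W_v$ by the Gauss lemma.

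By (a), $P\circ\gamma_v\equiv\pi v$ on $[s,s+\delta)$. By (b), the vector $J_{v,u}(s)$ extends to a parallel Jacobi field on that interval. This field has the same value and derivative at $s$ as $J_{v,u}$, so it equals $J_{v,u}$. Hence $[s,s+\delta)\subset I$. It follows that $I=[0,\infty)$, which proves the claim.

Every point of $M$ is joined to $S$ by a shortest geodesic, so it equals $\exp(sv_0)$ for some unit normal vector $v_0$ and some $s\ge0$. It therefore lies in $f_s(N)$ for the corresponding $N$. By Lemma 3, $P$ is a smooth Riemannian submersion near that point, and hence on all of $M$.

Since $v_0$ was arbitrary, we have also shown that $P\circ\exp=\pi$ on $\nu S$. As $\exp:\nu S\to M$ is onto, $P^{-1}(q)=\exp_q(\nu_qS)$. Being a fibre of a smooth submersion, this set is a smooth submanifold of dimension $\dim M-\dim S$. ∎

**Remark.** The proof also yields Perelman's flat strips. For $F(s,t)=\exp(s\,v_u(t))$ with $s\ge0$, we have shown that
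$$\nabla_s\partial_sF=\nabla_s\partial_tF=\nabla_t\partial_tF=0.$$
The two partial derivatives are orthonormal at $s=0$, so $F$ is a totally geodesic isometric immersion. Conversely, a reader who grants Perelman's theorem knows at once that each $f_s$ is horizontal. Such a reader may omit the continuity argument, Lemma 3(b), and the equality case of Lemma 1.
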